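\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\rc}{\rho_{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\caE}{\mathcal E}
\newcommand{\caF}{\mathcal F}
\newcommand{\caC}{\mathcal C}
\newcommand{\caT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spatial permutations with general jumps]{Spatial random permutations with general jumps and boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
We study annealed spatial random permutations without assuming that the jump density has a positive Fourier transform.
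On tori of dimension at least three, macroscopic cycles with Poisson--Dirichlet lengths appear above the expected critical density, with no condition of symmetry, smoothness or moments.
The same holds without periodization, in Lipschitz domains, if the jumps are centred with finite variance or if their density is radially decreasing.
For even densities we give a necessary and sufficient condition in every dimension, and we describe all limits when it fails.
Examples show that it can fail.
}

\vspace{1mm}\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60K35, 82B26, 60F05.}
\end{quote}

{\footnotesize\tableofcontents}

\section{Introduction}

Place $N$ points $x_1,\dots,x_N$ in a domain $\Lambda\subset\R^d$ of volume $V$, permute them by $\pi$, and give this configuration the weight
\[
\prod_{i=1}^N\vp(x_i-x_{\pi(i)}),
\]
where $\vp$ is a probability density. This is the annealed one-body model of spatial random permutations. For Gaussian $\vp$ it describes the ideal Bose gas. We ask how long the cycles are when $N,V\to\infty$ and $N/V\to\rho$. The expected answer is that finite cycles hold at most the density $\rc=\sum_j\vp^{*j}(0)$, and that the excess goes into cycles with lengths of order $V$, distributed by a Poisson--Dirichlet law. The aim of this article is to find out when this answer is correct.

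S\"ut\H o \cite{Suto} proved that the ideal Bose gas has macroscopic cycles. Betz and Ueltschi \cite[Theorem 5.1]{BU1} extended this to radial densities with nonnegative Fourier transform. They periodized $\vp$, and they suggested that this should be unnecessary. They later added cycle weights and obtained the Poisson--Dirichlet law \cite{BU2,BU3}; the article \cite{BU3} assumes $-\log\widehat\vp(k)\geq a|k|^\eta$ near $0$, for some $\eta<d$. Elboim and Peled \cite{EP}, building on Bogachev and Zeindler \cite{BZ}, treated Schwartz densities with mean zero, again on the torus. Other boundary conditions have been handled for the Bose gas, by K\"onig, Vogel and Zass \cite{KVZ} and by Sun \cite{Sun}. Sun also showed that nearly degenerate ground states, as in a double well, replace the Poisson--Dirichlet law by a Poisson--Kingman law.

Section \ref{secmodel} defines the model, with and without periodization, and estimates the weight of a cycle. We allow additional cycle weights $\theta_j$ that converge to a positive limit, at any rate. In Section \ref{secfinite} we prove that finite cycles have density $\min(\rho,\rc)$. This holds for every bounded even $\vp$ and in every dimension. On the torus we always require that the periodization behave correctly for cycles of length one and two; see \eqref{per}.

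The main results are in Section \ref{secmacro}. Theorem \ref{thmmain} gives the Poisson--Dirichlet law on the torus for all jump densities if $d\geq3$, including those with drift or heavy tails, and for all radial ones if $d=2$. It also gives the law without periodization, in any Lipschitz domain of dimension $d\geq3$, for centred jumps with finite variance and for all radially decreasing densities. For even $\vp$, Theorem \ref{thmcrit} provides a necessary and sufficient condition in terms of eigenvalues, and Theorem \ref{thmlimits} describes what happens in general. The proofs rest on the monotonicity of the cycle weights and on a spectral gap estimate that is uniform over scales.

It is natural to hope that the remaining hypotheses can be dropped too. Section \ref{secexamples} shows that they cannot, even for radial densities with nonnegative Fourier transform. On the circle there may be no macroscopic cycles although $\rc<\infty$, so \cite[Theorem 5.1]{BU1} needs a further assumption when $d=1$. Periodization also matters for $d\geq3$. Without it, a density with finite moments of all orders below two can produce a different Poisson--Dirichlet law in the cube, and no macroscopic cycles in another domain.

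Some cases remain open. We do not treat densities that are not even when $d\leq2$. Without periodization, we treat them only if they are centred with finite variance. We also say nothing about interacting jumps or fixed positions; see \cite{KTW} for recent results on lattice permutations.

\section{The model in finite volume}
\label{secmodel}

\subsection{Definitions}

Let $\vp$ be a bounded probability density on $\R^d$, and let $\widehat\vp(k)=\int\e{-2\pi{\rm i}k\cdot x}\vp(x)\dd x$. In the notation of \cite{BU1}, $\vp$ is proportional to $\e{-\xi}$. We consider two models, both of volume $V=L^d$.
\begin{itemize}
\item In the {\it confined model}, $\Lambda=L\Omega$ and $\vp_\Lambda=\vp$. Here $\Omega$ is a bounded connected open set with Lipschitz boundary, volume $1$ and diameter $D$.
\item In the {\it periodized model}, $\Lambda=[-L/2,L/2)^d$ and $\vp_\Lambda(x)=\sum_{z\in\Z^d}\vp(x+Lz)$. We require that, as $L\to\infty$,
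\begin{equation}\label{per}
\vp_\Lambda(0)\to\vp(0),\qquad\int_\Lambda\vp_\Lambda^2\to\int_{\R^d}\vp^2 .
\end{equation}
\end{itemize}
Some condition like \eqref{per} is needed, because the periodized weights could be infinite. For even $\vp$ it says precisely that the weights per unit volume of $1$-cycles and $2$-cycles tend to their values in $\R^d$. In \cite{BU1,BU3} it enters as the convergence of the Riemann sums of $\widehat\vp$ and $\widehat\vp^2$. It holds whenever $\vp$ lies below an integrable nonincreasing function of $|x|$, since $\vp_\Lambda-\vp$ then tends to zero uniformly on $\Lambda$.

Let $\theta_j\geq0$ with $\theta_j\to\theta\in(0,\infty)$, and let $r_j(\pi)$ be the number of cycles of length $j$. The law of $(x_1,\dots,x_N,\pi)\in\Lambda^N\times\mathcal S_N$ has density proportional to
\[
\prod_{i=1}^N\vp_\Lambda(x_i-x_{\pi(i)})\prod_{j\geq1}\theta_j^{r_j(\pi)}.
\]
The model of \cite[Theorem 5.1]{BU1} is the periodized one with $\theta_j\equiv1$. We write $\ell^{(1)}\geq\ell^{(2)}\geq\dots$ for the cycle lengths, and we set
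\[
\varrho_{m,n}=\frac1V\sum_{m\leq j\leq n}jr_j,\qquad\kappa_j=\theta_j\vp^{*j}(0),\qquad\rc=\sum_{j\geq1}\kappa_j\in[0,\infty].
\]
Limits are taken along a sequence $L\to\infty$, with $N/V\to\rho\in(0,\infty)$. The letters $c,C$ denote positive constants that do not depend on $L$, and estimates are meant for large $L$. Throughout, one of the following is assumed.
\begin{itemize}
\item[(E)] The density $\vp$ is even.
\item[(P)] The model is periodized and $d\geq3$.
\item[(V)] The model is confined, $d\geq3$, and $\vp$ has mean zero and finite variance.
\end{itemize}

\subsection{The weight of a cycle}

Let $K$ be the Hilbert--Schmidt operator on $L^2(\Lambda)$ with kernel $\vp_\Lambda(x-y)$, and let $\lambda_1\leq1$ be its spectral radius. In case (E), $K$ is self-adjoint. We then list its positive eigenvalues as $\lambda_1\geq\lambda_2\geq\dots$, with multiplicity, followed by zeros if there are finitely many. With $x_{j+1}=x_1$, put
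\[
t_j=\int_{\Lambda^j}\prod_{i=1}^j\vp_\Lambda(x_i-x_{i+1})\dd x_1\cdots\dd x_j,\qquad w_j=\theta_j\lambda_1^{-j}t_j .
\]
Then $t_j=\operatorname{Tr}K^j$ for $j\geq2$. The integral over positions factorizes over cycles, so the cycle counts have the law
\begin{equation}\label{law}
\Prob(r_1,r_2,\dots)=\frac1{Z_N}\prod_j\frac1{r_j!}\Bigl(\frac{w_j}j\Bigr)^{r_j},\qquad\sum_jjr_j=N .
\end{equation}
This law is unchanged when $w_j$ is replaced by $y^jw_j$ with $y>0$. With $Z_0=1$, it satisfies the standard identities
\begin{equation}\label{rec}
\E(jr_j)=\frac{w_jZ_{N-j}}{Z_N},\qquad nZ_n=\sum_{j=1}^nw_jZ_{n-j}.
\end{equation}

\begin{lemma}\label{lemweights}
We have $\lambda_1\to1$, and $t_j/V\to\vp^{*j}(0)$ for each $j$. For all $j\geq1$ we have $t_j\leq1+CVj^{-d/2}$ and
\begin{equation}\label{decomp}
w_j=\theta_j(u_j+e_j),\qquad1\leq u_j\leq CV,\qquad|e_j|\leq CVj^{-3/2},
\end{equation}
where $(u_j)$ is nonincreasing and convex. In cases {\rm(P)} and {\rm(V)} one can take $u_j=1$. In case {\rm(E)} one can take $u_j=\sum_n(\lambda_n/\lambda_1)^j$ for $j\geq2$, and $u_1=2u_2$.
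\end{lemma}

\begin{proof}
The function $|\widehat\vp|^2$ is the Fourier transform of an even density that is continuous and positive at the origin. Integrating $1-\cos2\pi k\cdot x$ over a small ball, we find
\begin{equation}\label{fourier}
|\widehat\vp(k)|\leq\e{-c\min(1,|k|^2)}.
\end{equation}
Since $\widehat\vp\in L^2$, this gives $\sup\vp^{*j}\leq Cj^{-d/2}$.

In the periodized model the eigenvalues are $\widehat\vp(k)$, $k\in L^{-1}\Z^d$, so $\lambda_1=1$. Also $\sum_k|\widehat\vp(k)|^2=V\int_\Lambda\vp_\Lambda^2\leq CV$. Hence, for $j\geq2$,
\[
|t_j-1|\leq\sum_{0<|k|\leq1}\e{-cj|k|^2}+CV\e{-cj}\leq CVj^{-d/2}.
\]
The same bound holds for $t_1=V\vp_\Lambda(0)$. This gives \eqref{decomp} in case (P). Next, $t_j/V$ is the value at $0$ of the $j$-fold convolution of $\vp_\Lambda$ on the torus. Let $\vp_R=\vp1_{|x|\leq R}$. As $0\leq\vp_R\leq\vp_\Lambda$, condition \eqref{per} shows that $\vp_\Lambda-\vp_R$ is small in $L^1(\Lambda)$ and $L^2(\Lambda)$ when first $R$ and then $L$ are large. For $j\geq2$, Young's inequality therefore lets us replace $\vp_\Lambda$ by $\vp_R$. The convolution of $\vp_R$ does not wrap around the torus if $L>2jR$. Thus $t_j/V\to\vp^{*j}(0)$.

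In the confined model, $t_j/V$ is the integral that defines $\vp^{*j}(0)$, with an extra factor. This factor is the volume fraction of starting points for which the given loop stays in $\Lambda$. It is at most $1$ and tends to $1$. So $t_j\leq V\vp^{*j}(0)$ and $t_j/V\to\vp^{*j}(0)$. The remaining claims in case (V) are proved in Appendix \ref{apptrace}.

In case (E) we have $\lambda_1\geq V^{-1}\langle1,K1\rangle\to1$. Moreover $\inf\widehat\vp>-1$, so the negative eigenvalues are at least $-1+c$ in both models. As $t_2\leq CV$, they contribute at most $CV\e{-cj}$ to $\lambda_1^{-j}t_j$ in absolute value.
\end{proof}

\section{The density of finite cycles}
\label{secfinite}

Let $z\in(0,1]$ be the largest number in $[0,1]$ with $\sum_j\kappa_jz^j\leq\rho$. This sum then equals $\min(\rho,\rc)$, and $z=1$ if $\rho\geq\rc$.

\begin{theorem}\label{thmfinite}
For each $j$, we have $jr_j/V\to\kappa_jz^j$ in probability. In particular,
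\[
\lim_{J\to\infty}\lim_{L\to\infty}\E(\varrho_{1,J})=\min(\rho,\rc).
\]
\end{theorem}

The proof is an equivalence of ensembles argument. It uses the representation of cycle counts as conditioned Poisson variables; see \cite{ABT}, and \cite{KVZ} for the Bose gas.

\begin{proof}
Let $Y_N=\lambda_1^NZ_N$ be the normalization for the weights $\theta_jt_j$. Fix an integer $J$ and $0<y<z$. Let $X_1,\dots,X_J$ be independent Poisson variables with means $y^j\theta_jt_j/j$, and let $T=\sum_jjX_j$. Then $T/V$ converges in probability to $\rho'=\sum_{j\leq J}\kappa_jy^j<\rho$. Keeping only the configurations with exactly one cycle longer than $J$, we get
\[
Y_N\geq\exp\Bigl(\sum_{j\leq J}\frac{y^j\theta_jt_j}j\Bigr)\,\E\Bigl(y^{-T}\,\frac{\theta_{N-T}\,t_{N-T}}{N-T}\,;\,T<N-J\Bigr).
\]
By Lemma \ref{lemweights}, $\theta_jt_j\geq\frac12\theta\lambda_1^N=\e{-o(V)}$ for $\delta V\leq j\leq N$, whatever $\delta>0$. Hence $\liminf V^{-1}\log Y_N\geq\sum_{j\leq J}\kappa_jy^j/j-\rho'\log y$. Letting $y\uparrow z$ and $J\to\infty$ gives
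\[
\liminf\frac1V\log Y_N\geq\sum_j\frac{\kappa_jz^j}j-\rho\log z .
\]
Now take independent Poisson variables $X_1,\dots,X_N$ with means $z^j\theta_jt_j/j$. Conditioned on $\sum_jjX_j=N$, they have the law \eqref{law}. The bound $t_j\leq1+CVj^{-d/2}$ shows that $V^{-1}\sum_{j\leq N}z^j\theta_jt_j/j\to\sum_j\kappa_jz^j/j$. Therefore
\[
\Prob\Bigl(\sum_jjX_j=N\Bigr)=z^NY_N\exp\Bigl(-\sum_{j\leq N}\frac{z^j\theta_jt_j}j\Bigr)\geq\e{-o(V)}.
\]
The event $|jX_j/V-\kappa_jz^j|>\epsilon$ has probability at most $\e{-cV}$. So it remains unlikely after conditioning.
\end{proof}

\section{Macroscopic cycles}
\label{secmacro}

\subsection{Occurrence of the Poisson--Dirichlet law}

Theorem \ref{thmfinite} settles the case $\rho\leq\rc$. For $\rho_0=\rho-\rc>0$, the expected behaviour is
\begin{equation}\label{PD}
\frac1{\rho_0V}\bigl(\ell^{(1)},\ell^{(2)},\dots\bigr)\Rightarrow{\rm PD}(\theta),
\end{equation}
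in the sense of finite-dimensional distributions. Together with Theorem \ref{thmfinite}, this implies that for every $s>0$ and every $J_L\to\infty$ with $J_L=o(V)$,
\[
\E(\varrho_{1,J_L})\to\rc,\qquad\E(\varrho_{J_L,sV})\to\rho_0\bigl[1-(1-s/\rho_0)_+^\theta\bigr].
\]
For $\theta=1$, these limits contain the three claims of \cite[Theorem 5.1]{BU1}.

We call $\vp$ {\it isotropic} if it is radial and, when $d=1$, also nonincreasing in $|x|$. Put
\[
v(R)=\int_{|y|\leq R}|y|^2\vp(y)\dd y,\qquad\Psi_R(t)=\int_{|y|\leq R}\min(1,t^2|y|^2)\,\vp(y)\dd y .
\]
We call $\vp$ {\it doubling} if $v(2R)\leq Cv(R)$ for all large $R$.

\begin{theorem}\label{thmmain}
Let $\rc<\infty$, which is automatic if $d\geq3$, and let $\rho>\rc$. Then \eqref{PD} holds in each of the following cases.
\begin{itemize}
\item[(a)] The model is periodized and $d\geq3$.
\item[(b)] The model is periodized, $d\leq2$, and $\vp$ is isotropic.
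\item[(c)] The model is confined, $d\geq3$, and $\vp$ has mean zero and finite variance.
\item[(d)] The model is confined, $d\geq3$, and $\vp$ is isotropic and doubling.
\end{itemize}
If the model is confined, $d\leq2$, and $\vp$ is isotropic and doubling, then \eqref{PD} holds if and only if
\begin{equation}\label{test}
\lim_{\delta\to0}\limsup_{L\to\infty}\int_{1/L}^\delta\frac{t^{d-1}}{\Psi_L(t)}\dd t=0 .
\end{equation}
\end{theorem}

Here are some cases that illustrate the hypotheses.
\begin{enumerate}
\item If $\vp$ is a nonincreasing function of $|x|$, then \eqref{per} holds and $v(2R)\leq2^{d+2}v(R)$. So \eqref{PD} holds on the torus in all dimensions, and in the confined model for $d\geq3$, however heavy the tails are.
\item Let $\vp$ be a Gaussian with nonzero mean and $d\geq3$. Part (a) applies, and the drift lowers $\rc$. In the confined model the drift cancels along each cycle, so the critical density is that of the centred Gaussian. Hence the mean must vanish in (c).
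\item Suppose that $\vp$ is isotropic and $R^2\int_{|y|>R}\vp\leq Cv(R)$ for large $R$, as for power tails. Then $\vp$ is doubling, and $\Psi_\infty(t)\leq C\Psi_L(t)$ for $t\geq1/L$. In this case \eqref{test} follows from $\rc<\infty$, by \eqref{transient} below.
\end{enumerate}

For even densities there is an exact criterion.

\begin{theorem}\label{thmcrit}
Let $\vp$ be even, with $\rc<\infty$. In either model, in any dimension, and along any sequence of volumes, the following are equivalent.
\begin{itemize}
\item[(i)] $\displaystyle\lim_{\delta\to0}\limsup_{L\to\infty}\frac1V\sum_{2\leq n\leq\delta V}\frac1{\lambda_1-\lambda_n}=0$.
\item[(ii)] The convergence \eqref{PD} holds for every $\rho>\rc$.
\item[(iii)] For some $\rho>\rc$, we have $\E(\varrho_{sV,N})\to\rho_0(1-s/\rho_0)^\theta$ for all $0<s<\rho_0$.
\end{itemize}
\end{theorem}

On the torus, the hypothesis of \cite{BU3} gives $1-\lambda_n\geq c(n/V)^{\eta/d}$ for $2\leq n\leq\delta V$, so it implies (i). We prove both theorems after describing all possible limits.

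\subsection{Limit points of the cycle lengths}

Let $\Theta_L(s)=V^{-1}\sum_{j\leq sV}w_j$. We call a sequence of volumes {\it regular} in two situations. In the first, $\Theta_L(s)\to\infty$ for all $s>0$, and we set $\rho_*=\infty$. In the second,
\begin{equation}\label{regular}
\Theta_L(s)\to\rho_*+\int_0^sW(y)\dd y<\infty\qquad\text{for all }s>0,
\end{equation}
where $W\geq\theta$ is continuous and nonincreasing on $(0,\infty)$. Lemma \ref{lemweights} shows that $\rho_*\geq\rc$. This number plays the role of the second critical density of van den Berg, Lewis and Pul\'e \cite{BLP}.

In the second situation, let $\widetilde W(s)=\e{-s}W(s)$. Let $S$ be the sum of the points of a Poisson process on $(0,\infty)$ with intensity $\widetilde W(s)\dd s/s$. The intensity has infinite mass, so $S$ has no atoms. Also $\Prob(S<s)>0$ for all $s>0$. Mecke's formula $\E(Sf(S))=\int\widetilde W(y)\,\E f(S+y)\dd y$ shows that $S$ has the strictly positive density
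\begin{equation}\label{density}
p(s)=\frac1s\,\E\bigl(\widetilde W(s-S)\,;\,S<s\bigr),\qquad s>0 .
\end{equation}
We set $p(s)=0$ for $s\leq0$. The process conditioned on $S=\tau$ has the correlation functions
\begin{equation}\label{corr}
\frac{p(\tau-s_1-\dots-s_k)}{p(\tau)}\prod_{i=1}^k\frac{\widetilde W(s_i)}{s_i}.
\end{equation}
The law of its ranked points is the Poisson--Kingman law, which we denote by ${\rm PK}(W,\tau)$. If $W$ is a constant $\vartheta$, then $S$ has a Gamma law and ${\rm PK}(W,\tau)$ is ${\rm PD}(\vartheta)$ scaled by $\tau$; see \cite{Pit}.

\begin{theorem}\label{thmlimits}
Every sequence of volumes has a regular subsequence. Along a regular sequence, the following holds.
\begin{itemize}
\item[(a)] If $\rho\leq\rho_*$, then $\ell^{(1)}/V\to0$ in probability.
\item[(b)] If $\rho>\rho_*$, then $V^{-1}(\ell^{(1)},\ell^{(2)},\dots)\Rightarrow{\rm PK}(W,\rho-\rho_*)$.
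\end{itemize}
\end{theorem}

Sun \cite{Sun} obtained the limit in (b) for ideal Bose gases, under assumptions on a splitting of the weights into a visible part and a background. We need it for every even $\vp$, and we derive it from \eqref{decomp} alone.

\begin{proof}[Proof of the first assertion and of {\rm(a)}]
Suppose that $\Theta_L(s_0)$ stays bounded along a subsequence, for some $s_0>0$. Then $\sum_{j\leq s_0V}u_j\leq CV$ by \eqref{decomp}. Since $u_j$ is nonincreasing,
\begin{equation}\label{wbound}
u_j+w_j\leq C(1+V/j)\qquad\text{for all }j .
\end{equation}
By convexity there is a further subsequence along which $\Theta_L(s_0)$ converges and
\begin{equation}\label{wconv}
w_{\lceil sV\rceil}\to W(s)\qquad\text{locally uniformly in }s>0,
\end{equation}
with $W\geq\theta$ continuous and nonincreasing. This gives \eqref{regular}. Since \eqref{regular} determines $W$, both \eqref{wbound} and \eqref{wconv} hold along any regular sequence with $\rho_*<\infty$.

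For (a), suppose that $\E(\varrho_{\epsilon V,N})\geq\alpha>0$ along a subsequence. Fix an integer $k>2\rho/\alpha$, and let $\delta=\epsilon/(k+1)$. Define
\[
m_l=\min_{0\leq j\leq l\delta V}\frac{Z_{N-j}}{Z_N},\qquad l=0,\dots,k .
\]
For large $L$ we have $V\Theta_L(\delta)\geq N$, because $\rho\leq\rho_*$. By \eqref{decomp}, we also have $w_i\geq\frac12w_{i+j}$ for $i>\delta V$ and $j\geq0$. If $l<k$ and $j\leq l\delta V$, then \eqref{rec} gives
\[
NZ_{N-j}\geq\sum_{i\leq\delta V}w_iZ_{N-j-i}+\frac12\sum_{i>\delta V}w_{i+j}Z_{N-j-i}\geq\Bigl(Nm_{l+1}+\frac{\alpha V}2\Bigr)Z_N .
\]
Thus $m_l\geq m_{l+1}+\alpha V/(2N)$. Summing over $l$, we get $1=m_0\geq k\alpha V/(2N)$, which is false for large $L$.
\end{proof}

For (b) we need a local limit theorem. Let $\widetilde w_j=\e{-j/V}w_j$. Let $X_j$, $j\geq1$, be independent Poisson variables with means $\widetilde w_j/j$, and put $T=\sum_jjX_j$. The probability $P_n=\Prob(T=n)$ is proportional to $\e{-n/V}Z_n$, so
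\begin{equation}\label{recP}
nP_n=\sum_{j=1}^n\widetilde w_jP_{n-j}.
\end{equation}
We use Laplace transforms as in Buffet and Pul\'e \cite{BP}, and then the recursion as in \cite{ABT}.

\begin{lemma}\label{lemllt}
Assume \eqref{regular}. Then $T/V\Rightarrow\rho_*+S$. Moreover, $VP_n\to p(s-\rho_*)$ whenever $n/V\to s>\rho_*$, and $p$ is finite and continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
For $\zeta>0$, \eqref{regular} and \eqref{wbound} give
\[
-\log\E\,\e{-\zeta T/V}=\frac1V\sum_j\widetilde w_j\frac{1-\e{-\zeta j/V}}{j/V}\longrightarrow\zeta\rho_*+\int_0^\infty(1-\e{-\zeta y})\frac{\widetilde W(y)}y\dd y .
\]
This is the first claim.

Next we bound $P_n$. Fix $\rho_*<a<b$. Choose $\gamma,q\in(0,1)$ such that $\Theta_L(\gamma b)\leq q(1-\gamma)a$ for large $L$. Let
\[
M=\max_{aV<n\leq bV}(n-aV)P_n .
\]
Take $n$ in this range, and put $x=n-aV$. For $j\leq\gamma x$ we have $P_{n-j}\leq M/((1-\gamma)x)$. For $j>\gamma x$ we have $w_j\leq CV/x$, by \eqref{wbound}. Since $\sum_iP_i=1$, \eqref{recP} yields
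\[
aVP_n\leq qaVM/x+CV/x .
\]
Hence $M\leq qM+C/a$, so $M$ is bounded. It follows that $VP_n$ is bounded when $n/V$ stays in a compact subset of $(\rho_*,\infty)$.

Fix $s>\rho_*$. Let $\overline p$ and $\underline p$ be the supremum and the infimum of the limit points of $VP_n$, over all sequences with $n/V\to s$. Split \eqref{recP} at $j=\delta V$. By \eqref{wconv} and the first claim,
\[
\sum_{j>\delta V}\widetilde w_jP_{n-j}\to\E\bigl(\widetilde W(s-\rho_*-S)\,;\,S<s-\rho_*-\delta\bigr).
\]
As $\delta\to0$, the right side increases to $(s-\rho_*)p(s-\rho_*)$. The other terms have total weight $V^{-1}\sum_{j\leq\delta V}\widetilde w_j$, which tends to $\rho_*$ as $L\to\infty$ and then $\delta\to0$. Therefore
\[
s\overline p\leq\rho_*\overline p+(s-\rho_*)p(s-\rho_*),\qquad s\underline p\geq\rho_*\underline p+(s-\rho_*)p(s-\rho_*).
\]
Since $\overline p<\infty$, we get $\overline p=\underline p=p(s-\rho_*)$. Convergence along all sequences $n/V\to s$ implies that the limit is continuous.
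\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlimits} {\rm(b)}]
Let $f$ be continuous with compact support in $(0,\infty)^k$. By \eqref{law}, the expected sum of $f(|c_1|/V,\dots,|c_k|/V)$ over $k$-tuples of distinct cycles equals
\[
\sum_{j_1,\dots,j_k}f\Bigl(\frac{j_1}V,\dots,\frac{j_k}V\Bigr)\frac{P_{N-j_1-\dots-j_k}}{P_N}\prod_{i=1}^k\frac{\widetilde w_{j_i}}{j_i}.
\]
The sum over $j_k$ is an expectation with respect to $T$, and the other sums are Riemann sums. By \eqref{wconv} and Lemma \ref{lemllt}, the expression converges to the integral of $f$ against \eqref{corr}, with $\tau=\rho-\rho_*$. At most $N/(\epsilon V)$ cycles are longer than $\epsilon V$. So convergence of the factorial moments implies convergence of the point process of rescaled lengths on $(0,\infty)$. As the points are bounded, their ranked sequence converges too.
\end{proof}

In particular, for $0<s<\tau=\rho-\rho_*$,
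\begin{equation}\label{firstmoment}
\E(\varrho_{sV,N})\to\int_s^\tau\widetilde W(y)\frac{p(\tau-y)}{p(\tau)}\dd y .
\end{equation}
By \eqref{density}, the right side tends to $\tau$ as $s\to0$.

\subsection{The spectral criterion}

In this subsection $\vp$ is even and $\rc<\infty$. We write $\mu_n=\lambda_n/\lambda_1$, and we use the choice $u_j=\sum_n\mu_n^j$ in \eqref{decomp}.

\begin{lemma}\label{lemmult}
Let $m\geq1$. Suppose that $V(\lambda_1-\lambda_m)\to0$ and
\[
\lim_{\delta\to0}\limsup_{L\to\infty}\frac1V\sum_{m<n\leq\delta V}\frac1{\lambda_1-\lambda_n}=0 .
\]
Then \eqref{regular} holds with $\rho_*=\rc$ and $W\equiv m\theta$. If instead $V(\lambda_1-\lambda_m)\to0$ for every $m$, then $\rho_*=\infty$.
\end{lemma}

\begin{proof}
We have $n\lambda_n^{2j}\leq t_{2j}\leq1+CVj^{-d/2}$. Choosing $j$ large, we see that $\mu_n\leq1-c_\delta$ for $n>\delta V$, with $c_\delta>0$. These indices contribute at most $C_\delta V(1-c_\delta)^J$ to $\sum_n\mu_n^J/(1-\mu_n)$, because $u_2\leq CV$. With the hypothesis, this gives
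\begin{equation}\label{tail}
\lim_{J\to\infty}\limsup_{L\to\infty}\frac1V\sum_{j\geq J}\sum_{n>m}\mu_n^j=0 .
\end{equation}
For $n\leq m$ we have $\mu_n^j\to1$ uniformly in $j\leq sV$. Since $w_j/V\to\kappa_j$, we conclude from \eqref{decomp} that $\Theta_L(s)\to\rc+m\theta s$. In the second case, $\liminf\Theta_L(s)\geq m\theta s$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcrit}]
Lemma \ref{lemmult} with $m=1$ and Theorem \ref{thmlimits} show that (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii), and consider a regular subsequence. Theorem \ref{thmlimits}(a) shows that $\rho>\rho_*$. Letting $s\to0$ in \eqref{firstmoment}, we find $\rho_*=\rc$. Differentiating \eqref{firstmoment} gives
\[
\widetilde W(s)\frac{p(\rho_0-s)}{p(\rho_0)}=\theta(1-s/\rho_0)^{\theta-1}.
\]
So $W(0+)=\theta$. As $W$ is nonincreasing and at least $\theta$, it is constant. Hence $\Theta_L(s)\to\rc+\theta s$ along the whole sequence.

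Let $I=\lfloor V\rfloor$. The convergence of $\Theta_L(1)$ and \eqref{decomp} show that $V^{-1}\sum_{J\leq j\leq I}(u_j-1)$ tends to zero as $L\to\infty$ and then $J\to\infty$. By \eqref{wconv} we have $u_I\to1$. Since $u_j-1\leq(u_I-1)^{\lfloor j/I\rfloor}$ for $j\geq I$, the terms with $j>I$ add up to $o(V)$. Thus \eqref{tail} holds with $m=1$. Now (i) follows from the inequality
\[
\frac1{1-\mu_n}\leq J+\sum_{j\geq J}\mu_n^j .\qedhere
\]
\end{proof}

\subsection{Eigenvalues for isotropic jumps}
\label{seceigen}

For $R\in(0,\infty]$, let
\[
\psi_R(k)=\int_{|y|\leq R}(1-\cos2\pi k\cdot y)\,\vp(y)\dd y .
\]
Let $\sigma$ be the uniform law on the unit sphere if $d\geq2$, and on $[-1,1]$ if $d=1$. Define $\omega(|k|)=1-\widehat\sigma(k)$. Then $\omega(t)\asymp\min(1,t^2)$, the ratio $\omega(t)/t^2$ has a positive limit at $0$, and $\omega(t)\to1$ at infinity. The restriction of an isotropic density to a centred ball is a mixture of the dilates $\sigma_r$ of $\sigma$. Hence, for isotropic $\vp$ and uniformly in $R$,
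\begin{equation}\label{symbol}
\psi_R(k)\asymp\Psi_R(|k|).
\end{equation}
The function $\Psi_R$ is nondecreasing, and $\Psi_R(2t)\leq4\Psi_R(t)$. If $\rc<\infty$, then $\sum_j\vp^{*2j}(0)=\int\widehat\vp^2/(1-\widehat\vp^2)$ is finite, so \eqref{symbol} gives
\begin{equation}\label{transient}
\int_0^1\frac{t^{d-1}}{\Psi_\infty(t)}\dd t<\infty .
\end{equation}

In the confined model, jumps longer than $DL$ do not occur. Put $a=\int_{|y|\leq DL}\vp$ and $\eps_n=a-\lambda_n$. For even $\vp$, the $\eps_n$ are the min-max values of the form
\begin{equation}\label{form}
\langle f,(a-K)f\rangle=\frac12\int_{|y|\leq DL}\|f(\cdot+y)-f\|^2\vp(y)\dd y=\int\psi_{DL}(k)\,|\widehat f(k)|^2\dd k,
\end{equation}
where $f\in L^2(\Lambda)$ is extended by zero.

\begin{lemma}\label{lemweyl}
In the confined model, $\eps_n\geq c\min(1,(n/V)^{2/d})$ for every even $\vp$. If $\vp$ is isotropic, then $\eps_n\asymp\Psi_{DL}((n/V)^{1/d})$. Both estimates are uniform in $n\geq1$.
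\end{lemma}

\begin{proof}
For the lower bounds we follow Li and Yau \cite{LY}. They are trivial if $\lambda_n=0$. Otherwise let $f_1,\dots,f_n$ be the first $n$ orthonormal eigenfunctions. Bessel's inequality gives $\sum_i|\widehat f_i(k)|^2\leq V$, and this function has integral $n$. At least half of the integral lies outside the centred ball of volume $n/(2V)$. Therefore
\[
\eps_n\geq\tfrac12\inf\bigl\{\psi_{DL}(k):|k|\geq c(n/V)^{1/d}\bigr\}.
\]
Applying \eqref{fourier} to the normalized restriction of $\vp$ to a fixed ball gives $\psi_{DL}(k)\geq c\min(1,|k|^2)$. In the isotropic case we use \eqref{symbol}.

For the upper bound, take a cube of side $cL$ inside $\Lambda$. On the span of its first $n$ Dirichlet eigenfunctions, $\|\nabla f\|\leq C(n/V)^{1/d}\|f\|$. Insert the bound $\|f(\cdot+y)-f\|\leq\min(2\|f\|,|y|\,\|\nabla f\|)$ in \eqref{form}.
\end{proof}

These bounds do not control the differences $\eps_n-\eps_1$. That is the purpose of the next lemma, which is proved in Appendix \ref{appgap}.

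\begin{lemma}\label{lemgap}
If $\vp$ is isotropic and doubling, then $\eps_2\geq(1+c)\,\eps_1$ for all large $L$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmmain}]
In cases (a) and (c) we can take $u_j=1$ in \eqref{decomp}. Then $\Theta_L(s)\to\rc+\theta s$, and Theorem \ref{thmlimits} applies.

In case (b), any $n\geq2$ points of $L^{-1}\Z^d$ include one with $|k|\geq c(n/V)^{1/d}$. So $1-\lambda_n\geq c\Psi_\infty((n/V)^{1/d})$ by \eqref{symbol}. Condition (i) of Theorem \ref{thmcrit} now follows from \eqref{transient}.

In the remaining cases, Lemma \ref{lemgap} gives $\lambda_1-\lambda_n=\eps_n-\eps_1\asymp\eps_n$ for $n\geq2$. For $t\geq1/L$, doubling gives
\[
0\leq\Psi_{DL}(t)-\Psi_L(t)\leq L^{-2}v(DL)\leq CL^{-2}v(L)\leq C\Psi_L(t).
\]
Hence $\lambda_1-\lambda_n\asymp\Psi_L((n/V)^{1/d})$ by Lemma \ref{lemweyl}. Comparing the sum with an integral, we see that condition (i) is equivalent to \eqref{test}. Finally, \eqref{test} holds when $d\geq3$, since $\Psi_L(t)\geq ct^2$ for $t\leq1$.
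\end{proof}

\section{Regimes where the expected law fails}
\label{secexamples}

The densities in the next theorem are continuous and radial, with $\widehat\vp\geq0$ and $\rc<\infty$. They are maximal at the origin, so $\xi=-\log(\vp/\vp(0))$ meets all the assumptions of \cite[Theorem 5.1]{BU1}.

\begin{theorem}\label{thmexamples}
In each of the following settings there is such a density, and a sequence $L_n\to\infty$ along which the stated behaviour occurs.
\begin{itemize}
\item[(a)] In the periodized model with $d=1$, we have $\ell^{(1)}/V\to0$ in probability for every $\rho$.
\item[(b)] In the confined model with $d\geq3$ and $\Omega$ a cube, \eqref{PD} holds for every $\rho>\rc$ with ${\rm PD}(2^{d-1}\theta)$ in place of ${\rm PD}(\theta)$.
\item[(c)] In the confined model with $d\geq3$ and a suitable Lipschitz domain $\Omega$, we have $\ell^{(1)}/V\to0$ in probability for every $\rho$.
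\end{itemize}
In {\rm(a)} the density satisfies \eqref{per}. In {\rm(b)} and {\rm(c)} it has finite moments of every order less than $2$.
\end{theorem}

Thus the exponent $2$ in Theorem \ref{thmmain}(c) is optimal, and doubling cannot be omitted from Theorem \ref{thmmain}(d). In (a), the step of \cite{BU1} that fails is the convergence of the Riemann sums to $\rc$. The additional hypothesis of \cite{BU3} excludes this example.

\subsection{Long jumps that vanish on the torus}

\begin{proof}[Proof of Theorem \ref{thmexamples} {\rm(a)}]
Let $L_1=16$ and $L_{n+1}=L_n^4$. Let $\nu_n$ be the uniform law on $\{iL_n:i\in\Z,\ |i|\leq4^n\}$, and define
\[
\nu=\tfrac12\delta_0+\sum_{n\geq1}2^{-n-1}\nu_n,\qquad g(x)=(1-|x|)_+,\qquad\vp=g*\nu .
\]
Then $\widehat\vp\geq0$. On $\Lambda$ we have $0\leq\vp_\Lambda-\vp\leq\nu(|y|\geq L/2-1)$, so \eqref{per} holds. We also have $g*\nu_n\leq4^{-n}$. Distinguishing whether one of $j$ steps uses $\nu_n$, we get
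\begin{equation}\label{returns}
\vp^{*j}(0)\leq(1-2^{-n-1})^j+4^{-n}\qquad\text{for every }n .
\end{equation}
Taking $2^n\asymp j^{2/3}$ shows that $\rc<\infty$.

For $L=L_n$, the measures $\nu_i$ with $i\geq n$ are carried by $L\Z$. So on $L^{-1}\Z$ the function $\widehat\vp$ agrees with the Fourier transform of a symmetric law on $[-R,R]$, where $R=4^nL_{n-1}$. It follows that $V(1-\lambda_m)\leq2\pi^2m^2R^2/L_n\to0$ for every $m$. We conclude with Lemma \ref{lemmult} and Theorem \ref{thmlimits}(a).
\end{proof}

A similar mixture shows that \eqref{test} can fail for a radially nonincreasing density with $\rc<\infty$, when $d\leq2$. Give weight $2^{-n}$ to the uniform law on the ball of radius $R_n$, where $R_1=4$, $L_n=\exp(nR_n^2)$ and $R_{n+1}=L_n^4$. The argument for \eqref{returns} gives $\rc<\infty$. On the other hand $\Psi_{L_n}(t)\leq CR_n^2t^2$, so the integral in \eqref{test} diverges along $L_n$.

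\subsection{Long jumps that trap the long cycles}

The idea is to add rare jumps that are almost as long as the diameter of $\Lambda$. Only points near the ends of a diameter can use them, and each diameter then acts as a potential well.

Say that $\Omega$ {\it has $m$ wells} if there are bounded open sets $O_1,\dots,O_m$ with disjoint closures and with two properties. First, the sets $\Omega\cap O_i$ are congruent. Second, any two points of $\overline\Omega$ at distance $D$ lie in the same $O_i$.

The cube has $2^{d-1}$ wells, one around each pair of opposite corners. For (c), let $\caC$ be the set of points $\pm(\cos t,\sin t,0,\dots,0)$ with $t$ in the middle-thirds Cantor set. Let $\Omega$ be the dilate of volume $1$ of the Lipschitz domain
\[
\bigl\{ru:\ |u|=1,\ 0\leq r<1-\tfrac14\dist(u,\caC)\bigr\}.
\]
Before dilation, its diametral pairs are $\{x,-x\}$ with $x\in\caC$. Generation $n$ of the Cantor set splits $\caC$ into $2^n$ separated symmetric pieces, which are rotations of each other. Small neighbourhoods of these pieces show that $\Omega$ has $2^n$ wells, for every $n$.

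\begin{proof}[Proof of Theorem \ref{thmexamples} {\rm(b)} and {\rm(c)}]
Let $m_n=2^{d-1}$ in case (b) and $m_n=2^n$ in case (c). Fix $m_n$ wells. By compactness there are numbers $D/2<\alpha'<\alpha<D$ and compact sets $G_i\subset O_i$ such that any two points of $\overline\Omega$ at distance at least $\alpha'$ lie in the same $G_i$. Choose $\eta>0$ so that the $4\eta$-neighbourhood of $G_i$ lies in $O_i$. Let $U_n$ be the uniform density on $\{\alpha\leq|x|\leq D\}$. These data depend on $n$ in case (c), but not in case (b).

Let $g$ be a continuous radial density supported in the unit ball, with $\widehat g\geq0$. For a rapidly increasing sequence $L_n\geq4^n$, set
\[
q_n=L_n^{-2+1/n},\qquad q_0=1-\sum_{n\geq1}q_n,\qquad\vp=g*\Bigl(q_0\delta_0+\sum_{n\geq1}q_nL_n^{-d}U_n(\cdot/L_n)\Bigr).
\]
Since $q_0>\frac12$, we have $\widehat\vp\geq0$. All moments of order less than $2$ are finite. We choose $L_n$ inductively, so large that the estimates below hold. They are uniform in $q_0$ and do not otherwise involve later stages.

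{\it The largest eigenvalue.}
Write $L=L_n$, $q=q_n$ and $m=m_n$. Jumps from later stages do not fit in $\Lambda$, so $K=K'+qB$. Here $K'$ comes from the earlier stages; its kernel has total mass $a'$ and range at most $R=DL_{n-1}+1$. The kernel of $B$ only connects points of the same set $LG_i$. After rescaling to $\Omega$, the operator $B$ converges in Hilbert--Schmidt norm, as $L\to\infty$, to the operator $B_\infty$ with kernel $U_n(x-y)$. Let $\beta_1\geq\beta_2\geq\dots$ be the min-max values of $B_\infty$. Then $\beta_1>0$.

Let $f$ be a fixed normalized function in $C_c^\infty(\Omega)$, rescaled to $\Lambda$. Then $\langle f,(a'-K')f\rangle\leq C_fR^2L^{-2}$, and this is $o(q)$ as $L\to\infty$. Also $K'\leq a'$. So we can choose $L_n$ such that
\begin{equation}\label{top}
\lambda_1\geq a'+q\beta_1\bigl(1-\tfrac1{2n}\bigr),\qquad\lambda_{m+1}\leq a'+q\bigl(\beta_{m+1}+\tfrac1n\bigr).
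\end{equation}

{\it Localization in the wells.}
We use an Agmon-type estimate \cite{Agm}. Let $h\geq0$ be a normalized eigenfunction for $\lambda_1$. For bounded real $\chi$,
\begin{equation}\label{ims}
\langle\chi h,(\lambda_1-K)\chi h\rangle=\frac12\iint\vp(x-y)\bigl(\chi(x)-\chi(y)\bigr)^2h(x)h(y)\dd x\dd y .
\end{equation}
If $\chi$ is constant on each $LG_i$, only jumps of length at most $R$ contribute to the right side. Let $\Delta(x)=\dist(x/L,\bigcup_iG_i)$ and $I(s)=\int_{\Delta\geq s}h^2$. Put $k=2n(d+1)$, and take $L$ so large that $R/L\leq\eta/(2k)$.

Let $\chi$ increase linearly in $\Delta$, from $0$ at $\Delta=s+\eta/(2k)$ to $1$ at $\Delta=s+\eta/k$, and let it be constant elsewhere. Then $B\chi h=0$. So \eqref{top} and \eqref{ims} give
\[
\tfrac12q\beta_1\,I(s+\eta/k)\leq\frac{2k^2R^2}{\eta^2L^2}\,I(s).
\]
Since $qL^2=L^{1/n}$, we get $I(s+\eta/k)\leq L^{-1/(2n)}I(s)$ for large $L$. After $k$ iterations, $I(\eta)\leq L^{-d-1}$.

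Some $G_i$ therefore carries at least $1/(2m)$ of the mass of $h^2$ in its rescaled $\eta$-neighbourhood. Now let $\chi$ decrease linearly in $\dist(x/L,G_i)$, from $1$ at $2\eta$ to $0$ at $3\eta$. By \eqref{ims}, the function $f=\chi h$ satisfies
\[
\langle f,(\lambda_1-K)f\rangle\leq R^2\eta^{-2}L^{-2}I(\eta)\leq2mL^{-d-1}\|f\|^2 .
\]
Copy $f$ into each well by the congruences. The copies have the same Rayleigh quotient, because $\vp$ is radial. They have disjoint supports, and $K$ does not connect them. Hence $\lambda_m\geq\lambda_1-2mL^{-d-1}$. Taking $L_n\geq nm_n$, we obtain
\begin{equation}\label{degenerate}
V(\lambda_1-\lambda_{m_n})\to0 .
\end{equation}
In case (c) we have $m_n\to\infty$, and the claim follows from Lemma \ref{lemmult} and Theorem \ref{thmlimits}(a).

{\it The cube.}
Here $B_\infty$ is the direct sum of zero and $m$ equivalent blocks, one for each pair of opposite corners. Each block acts on the points whose distance to one of its two corners exceeds $\alpha$. Such a point is connected to all points sufficiently near that corner, so the block is irreducible. By the Perron--Frobenius theorem its largest eigenvalue is simple. Thus $\beta_{m+1}<\beta_1$, and \eqref{top} gives $\lambda_1-\lambda_{m+1}\geq cq$ for large $n$. Also $\eps_1\leq a'+q-\lambda_1\leq q$. For $i>m$, Lemma \ref{lemweyl} therefore yields
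\[
\lambda_1-\lambda_i\geq c\,\eps_i\geq c\min\bigl(1,(i/V)^{2/d}\bigr).
\]
Since $d\geq3$, this and \eqref{degenerate} are enough for Lemma \ref{lemmult}. We get $\rho_*=\rc$ and $W\equiv2^{d-1}\theta$, and Theorem \ref{thmlimits}(b) completes the proof.
\end{proof}

\appendix

\section{Traces for centred jumps with finite variance}
\label{apptrace}

We finish the proof of Lemma \ref{lemweights} by showing that, in case (V),
\begin{equation}\label{trace}
\lambda_1\to1,\qquad|\lambda_1^{-j}t_j-1|\leq CVj^{-d/2}.
\end{equation}
The operator $K$ need not be self-adjoint, so we first prove that a high power of it converges in norm.

Identify $L^2(\Lambda)$ with $L^2(\Omega)$ by scaling, and let $n=\lfloor L^2\rfloor$. Let $\caT_s$ be the semigroup of Brownian motion with the covariance of $\vp$, killed on leaving $\Omega$. The boundary satisfies the exterior cone condition. So Donsker's theorem shows that $K^j\to\caT_s$ strongly when $j/n\to s>0$.

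Fix $\epsilon\in(0,\frac12)$ and let $l=\lfloor\epsilon n\rfloor$. Let $K_l$ be the operator on $L^2(\Lambda)$ with kernel $\vp^{*l}(x-y)$. By the local limit theorem for bounded densities, $K_l$ converges in norm to a compact operator. Hence $K^{n-l}K_l$ converges in norm.

The kernel of $K^{n-l}$ is at most $\sup\vp^{*(n-l)}\leq C/V$. The kernel of $K_l-K^l$ is nonnegative. Its integral over $x$ is at most the probability $b(y)$ that the walk from $y$ leaves $\Lambda$ within $l$ steps. Thus
\[
\|K^{n-l}K_l-K^n\|_{\rm HS}^2\leq\frac CV\int_\Lambda b(y)^2\dd y .
\]
Kolmogorov's inequality gives $b(y)\leq\min(1,C\epsilon L^2/\dist(y,\partial\Lambda)^2)$. So the right side tends to zero with $\epsilon$, uniformly in $L$. It follows that $K^n$ converges in norm, and its limit is $\caT_1$.

The operator $\caT_1$ is compact and self-adjoint. Its largest eigenvalue is simple, because $\Omega$ is connected. By the Krein--Rutman theorem, $\lambda_1$ is an eigenvalue of $K$. Norm convergence now shows that $\lambda_1$ is algebraically simple, that $\lambda_1^n\to\|\caT_1\|>0$, and that all other eigenvalues $\lambda$ satisfy $|\lambda/\lambda_1|^n\leq\gamma$ for a fixed $\gamma<1$.

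Weyl's inequality gives $\sum|\lambda|^{2n}\leq\|K^n\|_{\rm HS}^2\leq C$, and Lidskii's theorem gives $t_j=\sum\lambda^j$ for $j\geq2$. Both sums run over all eigenvalues, with algebraic multiplicity; see \cite{Sim}. For $j\geq2n$ we obtain
\[
|\lambda_1^{-j}t_j-1|\leq C\gamma^{j/n}\leq C(n/j)^{d/2}\leq CVj^{-d/2}.
\]
For $j<2n$, both $1$ and $\lambda_1^{-j}t_j\leq CV\vp^{*j}(0)$ are at most $CVj^{-d/2}$. This proves \eqref{trace}.

\section{A uniform spectral gap}
\label{appgap}

Gap estimates are known for stable processes; see for instance \cite{Kwa}. Our jumps may have no scaling limit, so we work with subsequences. A limit may be a diffusion, a jump process of infinite activity, or a compound Poisson process. In the last case the limiting operator has essential spectrum, and we must keep the ground state away from it.

\begin{proof}[Proof of Lemma \ref{lemgap}]
Suppose that $\eps_2/\eps_1\to1$ along a sequence of volumes.

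{\it The limiting form.}
Write the measure $\vp(y)1_{|y|\leq DL}\dd y$ as $\int_{(0,D]}\sigma_{rL}\,M_L(\dd r)$. Let $h_L=\int r^2M_L(\dd r)$, and let $\fm_L=h_L^{-1}r^2M_L$. Passing to a subsequence, $\fm_L$ converges weakly to a probability measure $\fm$ on $[0,D]$. The numbers $\eps_n/h_L$ are the min-max values on $L^2(\Omega)$ of the form
\[
\caE_L(f)=\int\phi_L|\widehat f|^2,\qquad\phi_L(k)=\int r^{-2}\omega(r|k|)\,\fm_L(\dd r).
\]
We have $\phi_L(k)\leq C|k|^2$, and $\phi_L$ converges locally uniformly to
\[
\phi(k)=A|k|^2+\int(1-\cos2\pi k\cdot y)\,\nu(\dd y),\qquad\nu=\int_{(0,D]}r^{-2}\sigma_r\,\fm(\dd r).
\]
Here $A$ is a positive multiple of $\fm(\{0\})$. If $A=0$, the support of $\nu$ contains centred spheres of arbitrarily small radius. For $d=1$ this is automatic. For $d\geq2$ it holds because doubling gives $\fm([0,\epsilon])\geq\limsup v(\epsilon L)/v(DL)>0$.

Let $\caE(f)=\int\phi|\widehat f|^2$ and $\caF=\{f\in L^2(\Omega):\caE(f)<\infty\}$. This is a Dirichlet form. Let $\eps$ be the infimum of $\caE(f)$ over $\|f\|=1$.

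The space $C_c^\infty(\Omega)$ is dense in $\caF$. Indeed, $\sqrt\phi$ is subadditive and at most $C|k|$, so multiplication by a smooth cutoff is bounded on $\caF$. Translations and mollifications are strongly continuous for the form norm. We can therefore use a partition of unity, shift each boundary piece into the Lipschitz domain, and mollify. Since $\caE_L(f)\to\caE(f)$ for smooth $f$, we obtain $\limsup\eps_1/h_L\leq\eps$. Hence also $\limsup\eps_2/h_L\leq\eps$.

{\it Compactness.}
Put $\phi_\infty=\infty$ if $A>0$, and $\phi_\infty=\nu(\R^d)$ otherwise. We have $\eps<\phi_\infty$. This is clear if $\phi_\infty=\infty$. Otherwise it follows from
\[
\caE(1_\Omega)=\phi_\infty-\int|\Omega\cap(\Omega-y)|\,\nu(\dd y)<\phi_\infty .
\]
Let $\underline\omega(t)=\inf_{s\geq t}\omega(s)$. This function is continuous, it is at least $c\min(1,t^2)$, and it increases to $1$. By lower semicontinuity,
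\[
\liminf_{L\to\infty}\inf_{|k|\geq R}\phi_L(k)\geq cR^2\,\fm(\{0\})+\int_{(0,D]}r^{-2}\underline\omega(rR)\,\fm(\dd r).
\]
The right side increases to $\phi_\infty$ as $R\to\infty$.

Fix $b\in(\eps,\phi_\infty)$. Let $f_L$ be normalized, with $\limsup\caE_L(f_L)\leq\eps$, and suppose that $f_L$ converges weakly to $f$. Since $\Omega$ is bounded, $\widehat f_L\to\widehat f$ pointwise and boundedly. For large $R$ and then large $L$,
\[
\caE_L(f_L)\geq\int_{|k|\leq R}\phi_L|\widehat f_L|^2+b\Bigl(1-\int_{|k|\leq R}|\widehat f_L|^2\Bigr).
\]
Letting $L\to\infty$ and $R\to\infty$, we get
\[
\eps\geq\caE(f)+b(1-\|f\|^2)\geq\eps\|f\|^2+b(1-\|f\|^2).
\]
So $\|f\|=1$, the convergence is strong, and $f$ minimizes $\caE$. Applying this to the first two eigenfunctions, we find two orthonormal minimizers.

{\it Uniqueness of the minimizer.}
Some nonzero real combination $f$ of these minimizers has integral zero. Since $\caE(|f|)\leq\caE(f)$, the function $|f|$ is a minimizer, and hence so is $f_+$. The semigroup of $\caE$ preserves positivity and has $f_+$ as an eigenfunction. So the set $G=\{f>0\}$ is invariant under it. Neither $G$ nor $G'=\Omega\setminus G$ is null. By \cite[Theorem 1.6.1]{FOT}, invariance implies that $1_Gu\in\caF$ and $\caE(1_Gu,1_{G'}u)=0$ for all $u\in\caF$. We take nonnegative $u\in C_c^\infty(\Omega)$.

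If $A>0$, this shows that $1_G\in H^1_{\rm loc}(\Omega)$, so $1_G$ is constant. If $A=0$, it shows that $|G\cap(G'-y)|=0$ for $\nu$-almost every $y$. By continuity this holds on the support of $\nu$, which is symmetric and contains arbitrarily short vectors in every direction. So all distributional derivatives of $1_G$ vanish in $\Omega$, and $1_G$ is again constant. In both cases we have a contradiction.
\end{proof}

\end{document}
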